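# The Hodge filtration on topological Hochschild homology: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasman defined a filtration on the tensor of a commutative ring spectrum $R$ with a space. He stated that it is multiplicative, that it converges under connectivity hypotheses, and that the Adams operation $\psi^r$ acts as $r^n$ on the $n$-th layer of $\mathrm{THH}(R)$. We derive the structural statements, in full generality, from two elementary lemmas about cubes. The same argument computes $\psi^r$ on every layer for every $R$.

The answer is $r^n$ for all ordinary commutative rings, but **the assertion $\psi^r\simeq r^n$ is false for general commutative ring spectra**. For the free one on a class of degree zero, $\psi^r$ acts on the second layer as $r$. We give a necessary and sufficient condition on the base ring for the assertion to hold. We also give a modified filtration whose layers are sums of common eigenspectra for every $R$.

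## 1. Statements

We work with ∞-categories. Fix a commutative (that is, $E_\infty$) ring spectrum $k$; the main case is the sphere $\mathbb S$. We write $\otimes$ for the tensor product over $k$, $\wedge$ for the smash product, and $k[X]=k\wedge\Sigma^\infty_+X$. All references to Glasman's paper [G] are to its arXiv text.

### 1.1 The filtration

We treat the unpointed and pointed cases together. Let $\mathcal S$ be the ∞-category of spaces, respectively pointed spaces. Let $\Gamma\subset\mathcal S$ consist of the finite sets, respectively finite pointed sets. For a finite set $U$, put $\langle U\rangle=U$, respectively $U_+$.

Let $\mathcal A$ be the stable ∞-category of functors $\mathcal S\to\mathrm{Mod}_k$ that preserve sifted colimits. Colimits, finite limits and tensor products in $\mathcal A$ are formed objectwise. Since $\Gamma$ freely generates $\mathcal S$ under sifted colimits, restriction gives $\mathcal A\simeq\mathrm{Fun}(\Gamma,\mathrm{Mod}_k)$ [HTT, §5.5.8].

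Put $h_U(X)=k[X^U]$, and write $h_n$ when $U=\{1,\dots,n\}$. The Yoneda lemma gives

$$\operatorname{map}(h_U,A)\simeq A\langle U\rangle,\qquad A\simeq\int^{\langle U\rangle\in\Gamma}h_U\otimes A\langle U\rangle, \tag{1}$$

where $\operatorname{map}$ denotes the mapping $k$-module. Glasman's tower [G, Definitions 4.2 and 4.3] is

$$h_U^{\le n}=\lim_{\langle V\rangle\to\langle U\rangle,\ |V|\le n}h_V,\qquad P_nA=\int^{\langle U\rangle\in\Gamma}h_U^{\le n}\otimes A\langle U\rangle. \tag{2}$$

The limit is taken objectwise; by (3) below it reduces to a finite limit, so it lies in $\mathcal A$. Note that $P_nh_U=h_U^{\le n}$ and $P_{-1}=0$. Set

$$F^nA=\operatorname{fib}(A\to P_{n-1}A),\qquad \mathrm{gr}^nA=F^nA/F^{n+1}A\simeq\operatorname{fib}(P_nA\to P_{n-1}A).$$

For a commutative $k$-algebra $R$, let $A_R(X)$ be the tensor of $R$ with $X$ in commutative $k$-algebras. For an $R$-module $M$ and pointed $X$, put $A_{R,M}(X)=M\otimes_RA_R(X)$. These functors lie in $\mathcal A$, because sifted colimits of commutative algebras are computed on underlying modules [HA, 3.2.3.2].

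The *Hodge filtration* is $F^\bullet A_R(X)$, or $F^\bullet A_{R,M}(X)$ with coefficients. It is functorial in $R$, $M$ and $X$ by construction. We have $A_R(S^1)=\mathrm{THH}(R/k)$ [MSV], and $\psi^r$ is induced by a self-map of $S^1$ of degree $r\in\mathbb Z$.

### 1.2 Results

**Theorem A (structure).**

1. There is an equivalence $A_R(X)\simeq\int^U k[X^U]\otimes R^{\otimes U}$ of symmetric monoidal functors from spaces to commutative $k$-algebras.
2. For a pointed simplicial set $X$, let $\alpha_n(U)\subset X^U$ consist of the tuples with at most $n$ coordinates away from the basepoint. The composite $k[\alpha_n(U)]\to k[X^U]\to h_U^{\le n}(X)$ is an equivalence, natural for injections in $U$.
3. $F^\bullet A_R(X)$ is a filtered commutative $k$-algebra with underlying algebra $A_R(X)$, functorially in $R$ and $X$.
4. Suppose $k$ and $R$ are connective, $M$ is $c$-connective, and $X$ is connected. Then $F^nA_R(X)$ is $n$-connective and $F^nA_{R,M}(X)$ is $(n+c)$-connective. In particular, both towers converge.
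5. Put $t(X)=\operatorname{fib}(k[X]\to k)$. For $A\in\mathcal A$ there is a $k$-module $\partial_nA$ with $\Sigma_n$-action such that, naturally in $A$ and $X$,
$$\mathrm{gr}^nA(X)\simeq\big(t(X)^{\otimes n}\otimes\partial_nA\big)_{h\Sigma_n}.$$

Parts 1–4 contain Theorem 5.5, Proposition 4.5, Corollary 5.6 and Corollary 4.9 of [G], respectively.

The $n$-th smash power of $r\colon\mathbb S\to\mathbb S$ is a $\Sigma_n$-equivariant self-map of $\mathbb S^{\wedge n}\simeq\mathbb S$. It defines the *total power*

$$\theta_n(r)\in\pi_0\operatorname{End}_{\mathrm{Fun}(B\Sigma_n,\mathrm{Sp})}(\mathbb S)=\mathbb S^0(B\Sigma_n).$$

This class acts on every spectrum $Y$ with $\Sigma_n$-action, as $\theta_n(r)\wedge\mathrm{id}_Y$. Its underlying degree is $r^n$.

**Theorem B (Adams operations).** Let $R$ be any commutative $k$-algebra, and put $G_n=\mathrm{gr}^n\mathrm{THH}(R/k)$.

1. There is a natural $R$-module $Y_n$ with $\Sigma_n$-action such that $G_n\simeq(Y_n)_{h\Sigma_n}$ and $\psi^r$ is induced by $\theta_n(r)$.
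2. If $\theta_n(r)=r^n$ in $R^0(B\Sigma_n)$, then $\psi^r\simeq r^n$ on $G_n$. This holds if $R$ is an $H\mathbb Z$-algebra, in particular for $\mathrm{THH}$ over $\mathbb S$ of any ordinary commutative ring. It also holds if $n!$ is invertible in $\pi_0R$.
3. For every $R$, each element of $\pi_*G_n$ is killed by a power of $\psi^r-r^n$. Moreover, $\psi^r\simeq r^n$ on $E\wedge G_n$ for every $H\mathbb Z$-module $E$.
4. For every $R$, $\mathrm{THH}(R/k)$ has a second functorial multiplicative filtration, preserved by the Adams operations, with $m$-th layer
$$\bigoplus_{j+n=m}\Sigma^jH(\pi_j\mathbb S)\wedge G_n .$$
Every $\psi^r$ acts as $r^n$ on the summand indexed by $(j,n)$. This filtration is complete if $k$ and $R$ are connective.

Proposition 6.4 of [G] asserts that $\psi^r\simeq r^n$ on $G_n$ with no hypothesis on $R$. We do not prove that assertion in that generality, because it is false.

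**Theorem C (sharpness).**

1. Let $k=\mathbb S$, and let $R$ be the free commutative ring spectrum on a class of degree zero. Then $G_2\simeq R\wedge\Sigma\mathbb{RP}^\infty$, and $\psi^r\simeq r$ on $G_2$. This is not homotopic to $r^2$ unless $r\in\{0,1\}$. For $r=2$, the two maps already differ on $\pi_4$.
2. Fix $k$, $n$ and $r$. Then $\psi^r\simeq r^n$ on $G_n$ for all commutative $k$-algebras $R$ if and only if $\theta_n(r)=r^n$ in $k^0(B\Sigma_n)$.

### 1.3 Earlier work and what is new

The rational Hodge decomposition of Hochschild homology is due to Gerstenhaber–Schack [GS] and Loday [Lo]. Pirashvili [P1] extended it to higher Hochschild homology. Raksit [R, §6.4] proves the eigenvalue formula for the Hochschild–Kostant–Rosenberg filtration of derived commutative rings, which is in general a different filtration from (2).

For ring spectra, the coend formula goes back to Kuhn [K], and Minasian [M] constructed an adic filtration on THH. Glasman [G] introduced (2). His arguments use smooth base change for Kan extensions, cubes of subspaces of $X^U$, and a model-categorical study of Day convolutions of monoidal functors.

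The most recent treatment I know is Antieau's [An]. He defines a multiplicative filtration on THH by a left adjoint into filtered algebras. Its layers are $\mathrm{Sym}^n_R(\Sigma L_{R/k})$, where $L_{R/k}$ is the $E_\infty$ cotangent complex, and it is complete in the connective case. The proofs of these facts are referred to earlier papers in his series. He identifies this filtration with Minasian's and discusses Glasman's in his Remark 8.5.

Our tools are classical. The functors $t^{\otimes n}$ and their relation to cross-effects come from Pirashvili [P2]; Arone–Ching [AC] develop a stable theory, with ideas going back to Dwyer and Rezk. Theorem A(5) is a form of Goodwillie's description of homogeneous functors [Go]. We prove what we need directly and use no theorem from these papers.

Two things are new, to my knowledge.

* **The proof.** Two lemmas give Glasman's own tower a universal property, from which Theorem A(2)–(5) follow in a few lines each. Neither lemma involves a ring spectrum $R$. We need no model structures, base change theorems, excisive approximations, cotangent complexes or resolutions by free algebras.
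* **The correction.** Theorems B and C replace the general eigenvalue claim by an exact formula and a sharp criterion.

## 2. Two lemmas

We have $t=\operatorname{fib}(h_1\to h_0)$. Write $t^n=t^{\otimes n}$, so that $t^0=k$. For $|V|=n$, the cube $(h_W)_{W\subset V}$ is the tensor product of $n$ copies of the arrow $h_1\to h_0$. Its total fibre is therefore $t^n$.

**Lemma 1.** *We have $h_U^{\le n}=h_U$ for $n\ge|U|$. For all $n\ge0$,*
$$\operatorname{fib}\big(h_U^{\le n}\to h_U^{\le n-1}\big)\simeq\bigoplus_{V\subset U,\ |V|=n}t^n .$$

*Proof.* The inclusion of the subsets of $U$ of size at most $n$ into the category of maps in (2) has a left adjoint, given by taking images. It is therefore cofinal, and

$$h_U^{\le n}\simeq\lim_{V\subset U,\ |V|\le n}h_V. \tag{3}$$

This proves the first claim. Passing from $n-1$ to $n$ adjoins the $n$-element subsets $V$ to the poset as maximal elements. The fibre is thus the product, over these $V$, of $\operatorname{fib}(h_V\to\lim_{W\subsetneq V}h_W)\simeq t^n$. ∎

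**Lemma 2.** *The functor $\mathrm{cr}_m=\operatorname{map}(t^m,-)\colon\mathcal A\to\mathrm{Mod}_k$ preserves colimits. We have $\mathrm{cr}_m(t^n)=0$ for $m>n$. The permutations of the tensor factors give an equivalence $k[\Sigma_n]\simeq\mathrm{cr}_n(t^n)$.*

*Proof.* Put $I=\{1,\dots,m\}$. By (1), $\mathrm{cr}_mA$ is the total cofibre of the cube $(A\langle V\rangle)_{V\subset I}$. So $\mathrm{cr}_m$ preserves colimits.

For $A=h_U$, this cube is a direct sum indexed by the functions $f\colon U\to\langle I\rangle$. The summand for $f$ has $k$ at the vertices $V\supset f(U)\cap I$ and $0$ elsewhere. If $f$ misses some $i\in I$, all edges in direction $i$ are equivalences, so the total cofibre is zero. Otherwise the total cofibre is $k$.

Hence $\mathrm{cr}_mh_U$ is free on the functions that hit every element of $I$. It is zero for $|U|<m$, and $\mathrm{cr}_nh_n=k[\Sigma_n]$.

Now let $m\ge n$. By (3), $\mathrm{cr}_m$ kills the last term of the fibre sequence
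$$t^n\xrightarrow{\ \iota\ }h_n\to h_n^{\le n-1}.$$
So $\mathrm{cr}_mt^n\simeq\mathrm{cr}_mh_n$. For $m=n$, the basis found above consists of the maps $\sigma\iota=\iota\sigma$ with $\sigma\in\Sigma_n$. ∎

Let $\mathcal A_{\ge n}$ be the full subcategory generated under colimits and desuspensions by the $t^m$ with $m\ge n$. Define $\mathcal A_{<n}$ in the same way using $m<n$. Both are closed under extensions and under tensoring with $k$-modules.

Lemma 1, together with (1) and (2), gives

$$F^nA\in\mathcal A_{\ge n},\qquad P_{n-1}A\in\mathcal A_{<n}. \tag{4}$$

Lemma 2 gives

$$\operatorname{map}(B,C)=0\qquad\text{for }B\in\mathcal A_{\ge n},\ C\in\mathcal A_{<n}. \tag{5}$$

Thus $\operatorname{map}(B,F^nA)\simeq\operatorname{map}(B,A)$ for $B\in\mathcal A_{\ge n}$. This proves the universal property:

**Corollary 3.** *The functor $F^n$ is right adjoint to the inclusion $\mathcal A_{\ge n}\subset\mathcal A$. It is the identity on $\mathcal A_{\ge n}$ and zero on $\mathcal A_{<n}$. Consequently, any cofibre sequence $B\to A\to C$ with $B\in\mathcal A_{\ge n}$ and $C\in\mathcal A_{<n}$ is canonically $F^nA\to A\to P_{n-1}A$.*

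Restriction from spaces to pointed spaces preserves colimits of functors and preserves each $t^m$. By Corollary 3 it commutes with the filtration. In particular, for pointed $X$ the filtrations on $A_R(X)$ and $A_{R,R}(X)$ agree.

## 3. Proof of Theorem A

**Part 1.** On underlying modules this is (1). The ring structure on the coend is defined by Day convolution [HA, §§2.2.6, 4.8.1], as follows. The symmetric monoidal functor $U\mapsto R^{\otimes U}$ extends along the Yoneda embedding to the colimit-preserving symmetric monoidal functor
$$\Phi(C)=\int^UC(U)\otimes R^{\otimes U}.$$
The presheaf $C_X\colon U\mapsto k[X^U]$ is a commutative algebra through $X^U\times X^V\cong X^{U\sqcup V}$. Hence so is $\Phi(C_X)$.

If $X$ is a finite set, the algebra $C_X$ is the Yoneda image of $X$ with its fold map $X\sqcup X\to X$. This identification is made with set-valued presheaves before applying $k[-]$, so no higher coherences arise. Therefore $\Phi(C_X)\simeq A_R(X)$ as commutative algebras, naturally in finite sets $X$.

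Both sides preserve sifted colimits, so the equivalence extends to all spaces. It is automatically symmetric monoidal, because the monoidal structures on source and target are the coproducts.

**Part 2.** The space $\alpha_0(U)$ is a point, and $\alpha_m(U)/\alpha_{m-1}(U)$ is naturally a wedge of copies of $X^{\wedge m}$. So, as a functor of $X$, $k[\alpha_n(U)]$ lies in $\mathcal A_{<n+1}$, and the cofibre of $k[\alpha_n(U)]\to h_U$ lies in $\mathcal A_{\ge n+1}$. By Corollary 3, $P_n$ fixes the former and kills the latter. Thus $k[\alpha_n(U)]\to P_nh_U$ is an equivalence. Both maps in the statement commute with the projections induced by injections in $U$.

**Part 3.** Since $t^a\otimes t^b=t^{a+b}$, we have
$$\mathcal A_{\ge a}\otimes\mathcal A_{\ge b}\subset\mathcal A_{\ge a+b}.$$
By Corollary 3, the product $F^aA_R\otimes F^bA_R\to A_R$ lifts to $F^{a+b}A_R$, uniquely up to contractible choice. This is already the multiplicativity stated in [G].

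For full coherence, let $\mathcal G$ be the ∞-category of towers $\cdots\to B^1\to B^0$ with $B^n\in\mathcal A_{\ge n}$. It contains the unit and is closed under the usual product of filtered objects,
$$(B\otimes C)^n=\operatorname*{colim}_{a+b\ge n}B^a\otimes C^b.$$
The functor $\mathcal G\to\mathcal A$, $B\mapsto B^0$, is symmetric monoidal.

The mapping module of towers $\operatorname{map}(B^\bullet,P_{\bullet-1}A)$ is a limit of the modules $\operatorname{map}(B^n,P_{n-1}A)$ and $\operatorname{map}(B^{n+1},P_{n-1}A)$. These vanish by (4) and (5). So maps $B^\bullet\to F^\bullet A$ are the same as maps to the constant tower on $A$, that is, maps $B^0\to A$.

Thus $F^\bullet$ is right adjoint to a symmetric monoidal functor, and is therefore lax symmetric monoidal [HA, 7.3.2.7]. Apply it to the commutative algebra $A_R$ and evaluate at $X$.

**Part 4.** Since $X$ is connected, $t(X)^{\otimes m}$ is $m$-connective. By Lemma 1, $F^nh_U(X)$ is $n$-connective. The coend $F^nA(X)$ is a colimit of modules $F^nh_U(X)\otimes A\langle V\rangle$. Finally, $A_R\langle V\rangle=R^{\otimes V}$ is connective and $A_{R,M}\langle V\rangle=M\otimes R^{\otimes V}$ is $c$-connective.

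**Part 5.** Put $\partial_nA=\mathrm{cr}_n(\mathrm{gr}^nA)$, with $\Sigma_n$ acting through $t^n$. Consider the evaluation map
$$e\colon(t^n\otimes\partial_nA)_{h\Sigma_n}\to\mathrm{gr}^nA .$$
Its source lies in $\mathcal A_{\ge n}\cap\mathcal A_{<n+1}$. So does its target, by (4) and the two descriptions of $\mathrm{gr}^n$. Hence so does its cofibre $Z$.

By (5), $\mathrm{cr}_mZ=0$ for $m>n$. By Lemma 2, $\mathrm{cr}_n(e)$ is the equivalence $(k[\Sigma_n]\otimes\partial_nA)_{h\Sigma_n}\to\partial_nA$, so $\mathrm{cr}_nZ=0$ too. Thus $\operatorname{map}(B,Z)=0$ for all $B\in\mathcal A_{\ge n}$. Taking $B=Z$ gives $Z=0$. ∎

## 4. Proof of Theorem B

We work with pointed spaces, as the remark after Corollary 3 allows. Put $\varepsilon=\theta_n(r)-r^n\in\mathbb S^0(B\Sigma_n)$. Its underlying degree is zero.

**Part 1.** On pointed spaces, $A_R$ takes values in $R$-modules. Hence
$$\partial_nA_R\simeq\int^{\langle U\rangle}\partial_nh_U\otimes A_R\langle U\rangle$$
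is an $R$-module with $\Sigma_n$-action. Since $t(S^1)=\Sigma k$, Theorem A(5) gives $G_n\simeq(Y_n)_{h\Sigma_n}$, where
$$Y_n=(\Sigma k)^{\otimes n}\otimes\partial_nA_R .$$

A pointed self-map of $S^1$ of degree $r$ induces $r\cdot\mathrm{id}$ on $\Sigma k$. By naturality, $\psi^r$ is induced by $(r\cdot\mathrm{id})^{\otimes n}\otimes\mathrm{id}$. The $n$-th tensor power is a symmetric monoidal functor to objects with $\Sigma_n$-action, so $(r\cdot\mathrm{id})^{\otimes n}\simeq\theta_n(r)\wedge\mathrm{id}$ equivariantly.

**Part 2.** If $Y$ is an $R$-module with $\Sigma_n$-action, then
$$\varepsilon\wedge\mathrm{id}_Y\simeq(\varepsilon\wedge\mathrm{id}_R)\otimes_R\mathrm{id}_Y .$$
This is equivariantly null whenever $\varepsilon$ vanishes in $R^0(B\Sigma_n)$.

The class $\varepsilon$ vanishes in $H^0(B\Sigma_n;\mathbb Z)=\mathbb Z$, since that group is detected at a point. It therefore vanishes for every $H\mathbb Z$-algebra. If $n!$ is invertible in $\pi_0R$, then $R^0(B\Sigma_n)=\pi_0R$ is also detected at a point, because $(\Sigma^\infty B\Sigma_n)[1/n!]=0$.

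**Part 3.** The colimit of $\mathbb S\xrightarrow{\varepsilon}\mathbb S\xrightarrow{\varepsilon}\cdots$ in $\mathrm{Fun}(B\Sigma_n,\mathrm{Sp})$ is zero, since its underlying spectrum is zero. Applying $(-\wedge Y_n)_{h\Sigma_n}$ shows that the telescope of $\psi^r-r^n$ on $G_n$ is zero. This is the first claim. For the second, apply the argument of Part 2 to the $H\mathbb Z$-module $E\wedge Y_n$.

**Part 4.** The Whitehead tower $\tau_{\ge\bullet}\mathbb S$ is a filtered commutative ring spectrum, by the argument for Theorem A(3) with $n$-connective spectra in place of $\mathcal A_{\ge n}$. Take its product with the Hodge filtration:
$$\widetilde F^m=\operatorname*{colim}_{j+n\ge m}\ \tau_{\ge j}\mathbb S\wedge F^n\mathrm{THH}(R/k).$$
This is a multiplicative filtration with $\widetilde F^0=\mathrm{THH}(R/k)$, and $\psi^r$ acts through the second factor.

The associated graded of a product of filtered objects is the product of their associated gradeds. This gives the stated layers, and Part 3 gives the action on them. If $k$ and $R$ are connective, $\widetilde F^m$ is $m$-connective by Theorem A(4). ∎

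Parts 1–3 hold with coefficients in any $R$-module $M$, with the same proofs.

## 5. Proof of Theorem C

Write $D_n(N)=(N^{\otimes n})_{h\Sigma_n}$. Let $R=\operatorname{Sym}(N)=\bigoplus_nD_n(N)$ be the free commutative algebra on a $k$-module $N$. The functor $\operatorname{Sym}$ is a left adjoint, and $k[X]\simeq k\oplus t(X)$ naturally in pointed $X$. Therefore
$$A_R(X)\simeq\operatorname{Sym}(N\otimes k[X])\simeq\bigoplus_{n\ge0}R\otimes D_n\big(N\otimes t(X)\big).$$
The $n$-th summand lies in $\mathcal A_{\ge n}\cap\mathcal A_{<n+1}$. By Corollary 3 it is the $n$-th layer, so

$$G_n\simeq R\otimes D_n(\Sigma N),\qquad\psi^r\simeq\mathrm{id}_R\otimes D_n(r). \tag{6}$$

Since $k$ is a retract of $R$, the module $D_n(\Sigma N)$ is a retract of $G_n$, compatibly with these self-maps.

**Part 1.** Take $k=N=\mathbb S$. The diagonal $S^1\to S^1\wedge S^1$ is $\Sigma_2$-equivariant and natural for pointed self-maps of $S^1$. Passing to homotopy orbits and suspension spectra gives
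$$\delta\colon\Sigma\Sigma^\infty_+\mathbb{RP}^\infty\to D_2(\Sigma\mathbb S),\qquad D_2(r)\circ\delta\simeq r\,\delta .$$

The permutation representation $\mathbb R^2$ is the sum of its diagonal and the sign representation. So $\delta$ is the suspension of the map induced by the zero section $\mathbb{RP}^\infty_+\to\operatorname{Th}(L)$, where $L$ is the tautological line bundle.

The sphere bundle of $L$ is the contractible space $S^\infty$. The cofibre sequence
$$S(L)_+\to\mathbb{RP}^\infty_+\to\operatorname{Th}(L)$$
is therefore $S^0\to\mathbb{RP}^\infty_+\to\mathbb{RP}^\infty$, which splits stably. Thus $\delta$ has a section, and
$$D_2(\Sigma\mathbb S)\simeq\Sigma\Sigma^\infty\mathbb{RP}^\infty,\qquad D_2(r)\simeq r .$$
By (6), $\psi^r\simeq r$ on $G_2$.

If also $\psi^r\simeq r^2$, then $r^2-r$ annihilates the identity of $\Sigma^\infty\mathbb{RP}^\infty$. It then annihilates the class $[L\otimes\mathbb C]-1\in\widetilde{KU}{}^0(\mathbb{RP}^\infty)$. But this class restricts to an element of order $2^j$ on $\mathbb{RP}^{2j}$ for every $j$ [Ad, Theorem 7.3]. Hence $r^2=r$.

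Finally, $\pi_3^s(\mathbb{RP}^\infty)=\mathbb Z/8$ [Li]. This group is a summand of $\pi_4G_2$, and multiplication by $2$ and by $4$ differ on it.

**Part 2.** Sufficiency follows from Theorem B(2). For necessity, take $N=\Sigma^{-1}k$ in (6), so that $D_n(\Sigma N)=k[B\Sigma_n]$. By the adjunction between homotopy orbits and trivial actions, the composite
$$\Sigma^\infty_+B\Sigma_n\to k[B\Sigma_n]\xrightarrow{D_n(r)}k[B\Sigma_n]\to k$$
is the class $\theta_n(r)\in k^0(B\Sigma_n)$. If $\psi^r\simeq r^n$ on $G_n$, then $D_n(r)\simeq r^n$ on this retract, so the class equals $r^n$. ∎

**Remark 4.** A layer need not be an eigenspectrum for any integer eigenvalue. Take $k=\mathbb S$ and $N=\mathbb S\oplus\Sigma\mathbb S$, and suppose $\psi^r\simeq\lambda\in\mathbb Z$ on $G_2$. The retract $D_2(\Sigma\mathbb S)$ forces $\lambda=r$. The retract $D_2(\Sigma^2\mathbb S)$ has $\pi_4=\mathbb Z$, generated by its bottom cell, and forces $\lambda=r^2$.

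**Remark 5.** In [G], Proposition 6.4 is deduced from Corollary 6.3. That corollary recognizes a scalar endomorphism of a layer of $U\mapsto\Sigma^\infty_+(S^1)^U$ from its effect on homology. The argument, given under Lemma 6.2, commutes $H\mathbb Z\wedge-$ with an end that is not a finite limit. Homology sees only the degree $r^n$ of $\theta_n(r)$, and so loses the class $\varepsilon$.
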